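# Tensor products of operadic resolutions and their Koszul duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boardman–Vogt tensor product describes algebraic structures that interchange strictly. Lurie's tensor product of $\infty$-operads describes structures that interchange up to coherent homotopy. We prove that the two agree on cofibrant simplicial operads, for any number of factors and colors, provided that at most one factor has constants. They also agree on cofibrant unitary operads. In the remaining one-colored case they differ precisely by contracting the space of constants.

We then compute the Koszul dual of a tensor product from its factors. For operads without constants the answer is an arithmetic product of bar constructions. For unitary operads it is given by an aritywise smash product.

## Introduction

Koszul duality produces resolutions of operads, and algebras over a resolution are the strongly homotopy versions of the original ones. Batanin and Markl [2, 3] developed this theory over operadic categories, treating one structure at a time. Operadic categories themselves arose from a problem that involves several structures, the Eckmann–Hilton argument for $n$ interchanging associative products [1]. The corresponding operadic category of $n$-ordinals does not satisfy the axioms of [2].

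Two questions therefore remain for structures that interchange. If each of them is resolved, may the interchange law be kept strict, or does it need higher homotopies of its own? And what is the Koszul dual of the combined structure? The present work answers both.

**History.** Boardman and Vogt [5] introduced the operad $P\otimes Q$ whose algebras are $P$-algebras in $Q$-algebras. It does not preserve weak equivalences. The square of the operad for monoids is the operad for commutative monoids, while the square of the little intervals operad is an $E_2$-operad by Dunn's theorem [12]. Fiedorowicz and Vogt [14] proved that the product of a cofibrant $E_k$-operad and a cofibrant $E_l$-operad is an $E_{k+l}$-operad, by an analysis of particular models.

Lurie [17] constructed a tensor product $\otimes^L$ of $\infty$-operads with the correct universal property. Hinich and Moerdijk [16] compared it with the strict product for operads generated by forests. As far as we know, the comparison for general cofibrant operads has remained open.

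The work closest to ours is that of Bremner and Dotsenko [6]. For tensor products of free one-colored set operads with generators of arity $\geq 2$, they found a minimal resolution of the trivial module, using subdivisions of cubes into boxes. Our grids extend theirs. We also use the tensor product of modules of Dwyer and Hess [13], and a matching in the manner of Brown's collapsing schemes [7]. Our result on unitary operads is related to the box product of configuration categories [4] and to the connectivity theorem of Schlank and Yanovski [21].

**The setup.** An *operad* is a colored symmetric simplicial operad, and a *constant* is an operation of arity zero. An operad is *unitary* if it has exactly one constant of each color. Let $U$ be the one-colored operad freely generated by one constant.

A set operad is *free* if it is freely generated by a set of operations with no symmetries imposed. The free unitary operads are the operads $F\otimes U$ with $F$ free.

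We call an operad *quasi-free* if it is a retract of one that is free in each simplicial degree. All cofibrant operads in the sense of [11] are quasi-free. We call an operad *unitary quasi-free* if it is a retract of one that is free unitary in each degree. This is the meaning of "cofibrant unitary" in the abstract. The cotriple resolution replaces any unitary operad by such a one.

**The results.** Section 1 provides a natural map of $\infty$-operads
$$\gamma: P_1\otimes^L\cdots\otimes^L P_n\longrightarrow P_1\otimes\cdots\otimes P_n .$$

**Theorem A.** *Let each of $P_1,\dots,P_n$ be quasi-free or unitary quasi-free.*

(i) *If all factors are quasi-free and at most one has constants, then $\gamma$ is an equivalence.*

(ii) *If at least one factor is unitary quasi-free, then $\gamma$ is an equivalence.*

(iii) *If at least two factors have a constant of every color, then*
$$P_1\otimes\cdots\otimes P_n\simeq P_1\otimes^L\cdots\otimes^L P_n\otimes^L U.$$

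The functor $-\otimes^LU$ is the universal way to make all spaces of constants contractible. For one-colored operads the three cases are exhaustive. For colored operads we make no claim outside them.

To state the second result, let $P$ be one-colored with $P(1)$ contractible, and let $I$ be the unit symmetric sequence of pointed spaces. Using only the operations of positive arity, form the bar constructions
$$BP:=B(I,P,I),\qquad R_P:=B(I,P,\mathrm{Com}).$$
The first is the Koszul dual of $P$ in the sense of [8]. The second is a contravariant functor on nonempty finite sets and surjections. It determines the first, since $BP\simeq B(R_P,\mathrm{Com},I)$. The *arithmetic product* of symmetric sequences is
$$(M\,\square\,N)(m):=\bigvee_{ab=m}(\Sigma_m)_+\wedge_{\Sigma_a\times\Sigma_b}\big(M(a)\wedge N(b)\big).$$

**Theorem B.** *Let $P_1,\dots,P_n$ be one-colored operads and $T:=P_1\otimes^L\cdots\otimes^LP_n$.*

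(i) *If $P_i(0)=\emptyset$ and $P_i(1)=*$ for all $i$, then there is an equivalence of symmetric sequences*
$$BT\simeq BP_1\,\square\cdots\square\,BP_n.$$

(ii) *If all $P_i$ are unitary and all $P_i(1)$ are contractible, then $T(1)$ is contractible and, naturally in the finite set $K$,*
$$R_T(K)\simeq R_{P_1}(K)\wedge\cdots\wedge R_{P_n}(K).$$

**The plan.** Section 1 recalls the two tensor products and reduces their comparison to a statement about free algebras. Section 2 describes all ways of decomposing an element of a free algebra over a tensor product of free operads. In Section 3 we deduce that such an algebra is also free in the homotopy coherent sense. Theorem A is proved in Section 4 and Theorem B in Section 5.

## 1. Operads and their tensor products

This preliminary section collects the known facts that we need.

Let $P_1,\dots,P_n$ be set operads with sets of colors $C_i$. The operad $P_1\otimes\cdots\otimes P_n$ has colors $C_1\times\cdots\times C_n$. It is generated by the operations of the $P_i$, each acting on the $i$th coordinate of the color while the other coordinates stay fixed. We say that these operations have *direction* $i$. The relations are those of the $P_i$, together with the *interchange law*
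$$g\big(h(x_{11},\dots,x_{1m}),\dots,h(x_{k1},\dots,x_{km})\big)=h\big(g(x_{11},\dots,x_{k1}),\dots,g(x_{1m},\dots,x_{km})\big)\tag{1}$$
for $g$ and $h$ of different directions. For $m=0$ it reads $g(h,\dots,h)=h$, and for $k=m=0$ it reads $g=h$. The product of simplicial operads is formed degreewise.

Simplicial operads present the $\infty$-category of $\infty$-operads [10, 11], and we use the same symbol for an operad and its $\infty$-operad. Let $\mathcal S$ be the $\infty$-category of spaces. Algebras are always taken with respect to cartesian products. We use the following facts.

**(F1)** The product $\otimes^L$ preserves colimits in each variable, and $-\otimes^LQ$ is left adjoint to $\mathrm{Alg}_Q(-)$. In particular, $\mathrm{Alg}_{P\otimes^LQ}(\mathcal S)\simeq \mathrm{Alg}_P(\mathrm{Alg}_Q(\mathcal S))$ [17, §§2.2.5, 3.2.4].

**(F2)** The functor $-\otimes^LU$ is the localization onto the $\infty$-operads with contractible spaces of constants. In particular, $U\to U\otimes^LU$ is an equivalence [17, §2.3.1].

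**(F3)** Let $O$ be an $\infty$-operad and $X$ a set whose elements $x$ have colors $c_x$. The free $O$-algebra in $\mathcal S$ on $X$ has in color $c$ the value
$$\coprod_{m\geq0}\Big(\coprod_{x\in X^m}O(c_{x_1},\dots,c_{x_m};c)\Big)_{h\Sigma_m},$$
see [17, §3.1.3].

**(F4)** A simplicial operad is the colimit, in $\infty$-operads, of the simplicial diagram of its set operads of $m$-simplices. Indeed, the colors are fixed and realization preserves finite products, so the levelwise realization of the dendroidal nerves is still a Segal object.

For set operads $Q$ and $O$, the $\infty$-operad $\mathrm{Alg}_Q(O)$ is the set operad of $Q$-algebras in $O$. This is the internal hom for $\otimes$, see [19]. By (F1), the strict product of set operads is therefore the reflection of their derived product into set operads. The unit of this reflection is the map $\gamma$. It is an equivalence if and only if the derived product is *discrete*, meaning that its spaces of operations are equivalent to sets.

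For simplicial operads we define $\gamma$ as the colimit of these maps over all simplicial degrees. Its source and target are the required ones by (F1), (F4) and the siftedness of $\Delta^{\mathrm{op}}$.

**Lemma 1.1.** (i) *If the derived product of the operads of $m$-simplices is discrete for each $m$, then $\gamma$ is an equivalence. It is then an equivalence also for retracts of the factors.*

(ii) *An $\infty$-operad whose free algebras on sets are discrete is itself discrete.*

*Proof.* Part (i) follows from the definition and naturality of $\gamma$. For (ii), take $X=\{x_1,\dots,x_m\}$ in (F3). The orbit of $(x_1,\dots,x_m)$ contributes the summand $O(c_{x_1},\dots,c_{x_m};c)$. ∎

## 2. Moves in a free algebra

The aim of this section is to determine which generators can be applied last in producing a given element. Everything here takes place in sets.

**Assumptions.** In this section and the next, $F_1,\dots,F_n$ are free set operads, at most one of which has constants. We fix a colored set $X$ of *variables* and denote by $A$ the free $(F_1\otimes\cdots\otimes F_n)$-algebra on $X$.

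The elements of $A$ are terms in the variables and generators, modulo (1). The map $X\to A$ is injective. To see this, add to $X$ one element $0$ of each color and let all generators take the value $0$.

**Definition 2.1.** An *$i$-move* of $x\in A$ is a tuple $(g;x_1,\dots,x_k)$ in which $g$ is a generator of $F_i$ and $x=g(x_1,\dots,x_k)$. The $x_s$ are the *pieces* of the move. We call $x$ *$i$-degenerate* if it is the value of a term that contains no variable and no generator of $F_i$.

Let $Z_i$ be the initial algebra over the product of the factors other than $F_i$. For $c\in C_i$, the elements of $A$ with $i$th color $c$ form an algebra over that product, which gives a homomorphism $\iota_c:Z_i\to A$. The $i$-degenerate elements are the elements $\iota_cu$. By (1), each generator $g:(c_1,\dots,c_k)\to c$ of $F_i$ satisfies
$$g(\iota_{c_1}u,\dots,\iota_{c_k}u)=\iota_cu.\tag{2}$$
If $Z_i$ is nonempty, then another factor has constants, so all generators of $F_i$ have positive arity.

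**Proposition 2.2.** *The following holds for each direction $i$.*

(a) *The maps $\iota_c$ are injective. If the value of a generator of any direction is $i$-degenerate, then so are its arguments. The only $i$-moves of $\iota_cu$ are those in (2).*

(b) *An element that is not $i$-degenerate has at most one $i$-move. A variable is not $i$-degenerate and has no $i$-move.*

(c) *Let $x=h(x_1,\dots,x_m)$, where $h$ is a generator of direction $j\neq i$. Each $i$-move of $x$ has the form*
$$\big(g;\ h(x_{11},\dots,x_{1m}),\dots,h(x_{k1},\dots,x_{km})\big)\tag{3}$$
*for unique $i$-moves $(g;x_{1l},\dots,x_{kl})$ of the elements $x_l$.*

*In particular, every generator acts injectively on $A$.*

*Proof.* The last sentence follows from (a) and (b). We use induction on $n$, the case $n=0$ being empty. Thus all generators act injectively on $Z_i$.

For (a) we may assume that $Z_i$ is nonempty. We define an algebra $Z^\bot$ over all $n$ factors. In a color whose coordinates other than the $i$th are $c'$, it is the set $Z_i(c')\sqcup\{\bot\}$. A generator of direction $j\neq i$ acts as in $Z_i$, and gives $\bot$ if some argument is $\bot$. A generator $g$ of direction $i$ satisfies $g(u,\dots,u)=u$, and gives $\bot$ on all other tuples.

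The interchange law for two directions other than $i$ is inherited from $Z_i$. Consider (1) with $g$ of direction $i$. Its right side differs from $\bot$ exactly when no entry is $\bot$ and all the rows $(x_{s1},\dots,x_{sm})$ coincide. The same is true of the left side, because $h$ acts injectively on $Z_i$. Both sides are then the value of $h$ on the common row. So $Z^\bot$ is an algebra.

Let $\delta:A\to Z^\bot$ be the homomorphism sending all variables to $\bot$. By initiality $\delta\iota_cu=u$. Conversely, $\delta x=u\neq\bot$ implies that $x=\iota_cu$, where $c$ is the $i$th color of $x$. Indeed, the elements for which this implication holds include the variables and form a subalgebra, by (2). Thus $x$ is $i$-degenerate if and only if $\delta x\neq\bot$. Part (a) can now be read off from $Z^\bot$. We also see that variables are not $i$-degenerate.

For (b) and (c), write $M(x)$ for the set of $i$-moves of $x$. Let $\widetilde A$ consist of the pairs $(x,\mu)$ with $\mu\subset M(x)$, where we require $\mu=M(x)$ if $x$ is $i$-degenerate, and $|\mu|\leq1$ otherwise. In either case $\mu$ contains at most one move with a given generator. We lift the operations of $A$ to $\widetilde A$ by specifying the second components.

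- A generator $g$ of direction $i$, applied to pairs $(x_s,\mu_s)$, gives $\{(g;x_1,\dots,x_k)\}$. The exception is when its value $x$ is $i$-degenerate, in which case it gives $M(x)$.
- A generator $h$ of another direction, applied to pairs $(x_l,\mu_l)$, gives the set of all moves (3) such that $(g;x_{1l},\dots,x_{kl})\in\mu_l$ for every $l$.

The second rule lands in $\widetilde A$. If all $x_l$ are $i$-degenerate, then so is the value, and we obtain all moves (2). Otherwise the value is not $i$-degenerate by (a), and some $\mu_l$ has at most one element. This element determines $g$, and hence the whole move.

We check (1) in $\widetilde A$. For two directions other than $i$, both sides consist of the moves assembled from one move for each entry, all with the same generator. They agree by (1) in $A$. Now let $g$ have direction $i$. If the value is $i$-degenerate, it determines the second component. If not, both second components have at most one element and contain the move (3). So $\widetilde A$ is an algebra.

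Sending a variable $x$ to $(x,\emptyset)$ defines a homomorphism $x\mapsto(x,\mu(x))$ from $A$ to $\widetilde A$. By the first rule every $i$-move of $x$ belongs to $\mu(x)$, so $\mu(x)=M(x)$. This proves (b). The second rule gives the existence in (c), and the uniqueness follows from (a) and (b). ∎

The equalities (2) show that moves need not simplify an element. We will control them by two invariants.

**Definition 2.3.** The *rank* $\rho(x)$ is the least number of generator symbols in a term for $x$. The *leading direction* $\lambda(x)$ is the least $i$ such that $x$ has an $i$-move and is not $i$-degenerate.

**Lemma 2.4.** *Each $x\in A\setminus X$ has a leading direction. Let $y$ be a piece of a $j$-move of $x$.*

(a) *If $x$ is $j$-degenerate, then $\rho(y)=\rho(x)$ and $\lambda(y)=\lambda(x)$.*

(b) *If $x$ is not $j$-degenerate, then $\rho(y)<\rho(x)$.*

*Proof.* Let $x=\iota_cu$ be $j$-degenerate and let $t$ be any term for $x$. By Proposition 2.2(a), all subterms of $t$ are $j$-degenerate. Replacing each subterm $g(t_1,\dots,t_k)$ of direction $j$ by $t_1$ therefore yields a term for $u\in Z_j$. This term represents $\iota_{c'}u$ for every $c'\in C_j$.

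It follows that a shortest term for $x$ has no symbol of direction $j$. It also follows that the rank of $\iota_cu$, and the set of directions in which it is degenerate, do not depend on $c$. For $i\neq j$, the $i$-moves of $\iota_cu$ are the images of those of $u$, again by Proposition 2.2(a). So their existence does not depend on $c$ either.

For any $x\notin X$, the outermost symbol of a shortest term thus gives a move in a direction in which $x$ is not degenerate. Hence $\lambda(x)$ exists. Part (a) follows as well, since there $y=\iota_{c'}u$ for some $c'$.

We prove (b) by induction on $\rho(x)$. A shortest term gives $x=h(x_1,\dots,x_m)$ with $\rho(x)=1+\sum\rho(x_l)$. If $h$ has direction $j$, this is the unique $j$-move of $x$ and we are done. Otherwise Proposition 2.2(c) gives $y=h(y_1,\dots,y_m)$, where $y_l$ is a piece of a $j$-move of $x_l$. By (a) and induction, $\rho(y_l)\leq\rho(x_l)$. At least one $x_l$ is not $j$-degenerate, and for it the inequality is strict. ∎

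## 3. Grids and homotopy algebras

In this section we prove that $A$ keeps its universal property among algebras whose structures interchange only up to coherent homotopy.

For a free operad $F$, let $\mathtt D_F$ be the category whose objects are the colors and the generators of $F$. Each generator $g:(c_1,\dots,c_k)\to c$ contributes $k$ *input* arrows $c_s\to g$ and one *output* arrow $c\to g$. There are no other nonidentity arrows. Put
$$\mathtt D:=\mathtt D_{F_1}\times\cdots\times\mathtt D_{F_n}.$$
A presheaf of spaces $Y$ on $\mathtt D$ is *local* if the input arrows induce an equivalence
$$Y(d_1,\dots,g,\dots,d_n)\longrightarrow\prod_{s}Y(d_1,\dots,c_s,\dots,d_n)\tag{4}$$
for each generator $g$ and each choice of the remaining coordinates.

**Lemma 3.1.** *Algebras in $\mathcal S$ over $F_1\otimes^L\cdots\otimes^LF_n$ form the full subcategory of local presheaves on $\mathtt D$. The underlying spaces of an algebra are its values at tuples of colors.*

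*Proof.* A free operad $F$ is obtained from its colors by attaching one corolla for each generator, and these attachments are homotopy pushouts. An $F$-algebra in an $\infty$-category $\mathcal C$ with finite products is therefore a family of objects $Y(c)$ with a map $\prod_sY(c_s)\to Y(c)$ for each generator.

The category $\mathtt D_F$ has no composable nonidentity arrows. So these data are the same as a functor $\mathtt D_F^{\mathrm{op}}\to\mathcal C$ in which the maps $Y(g)\to\prod_sY(c_s)$ are equivalences. Products of such functors are computed objectwise. The lemma follows by iterating (F1). ∎

The algebra $A$ gives a local presheaf of sets $NA$, whose elements we call *grids*. The *type* of a grid in $NA(d)$ is the set $S$ of those $i$ for which $d_i$ is a generator. Such a grid is an array of elements of $A$, with one entry for each choice of an input of every $d_i$, $i\in S$.

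For $i\in S$, the *output face* in direction $i$ is obtained by applying $d_i$ along that direction. The *input faces* in direction $i$ are the slices of the array. Applying all the $d_i$ gives an element of $A$, the *value* of the grid. The value of an input face in direction $i$ is a piece of an $i$-move of the value of the grid.

**Lemma 3.2.** *Let $\sigma$ be a grid of type $S$ with value $x$, and let $i\notin S$. The grids of type $S\cup\{i\}$ whose output face in direction $i$ is $\sigma$ correspond bijectively to the $i$-moves of $x$.*

*Proof.* Such a grid consists of a generator $g$ of $F_i$ with the appropriate output color and, for each entry of $\sigma$, an $i$-move with generator $g$. Apply Proposition 2.2(c) successively in each direction of $S$. ∎

**Proposition 3.3.** *The algebra $A$ is the free $(F_1\otimes^L\cdots\otimes^LF_n)$-algebra in $\mathcal S$ on $X$. Consequently, $F_1\otimes^L\cdots\otimes^LF_n$ is discrete.*

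*Proof.* Regard $X$ as the subpresheaf of $NA$ formed by the variables, viewed as grids of type $\emptyset$. It is a coproduct of representables, so $\mathrm{Map}(X,Y)=\prod_{x\in X}Y(c_x)$. Call a map of presheaves *anodyne* if it induces an equivalence on spaces of maps into every local presheaf. We must show that $X\to NA$ is anodyne.

Let $d\in\mathtt D$ have a generator $g$ as its $i$th coordinate, and let $d'$ be the tuple of its other coordinates. The representable presheaf of $d$ is the external product $[d]=[g]\boxtimes[d']$. Let $\mathrm{in}(g)\subset[g]$ consist of the input arrows, and let $\partial[d']\subset[d']$ consist of all arrows except the identity. The *horn*
$$\Lambda^i[d]:=\mathrm{in}(g)\boxtimes[d']\ \cup\ [g]\boxtimes\partial[d']$$
omits exactly two elements of $[d]$, the identity and its output face in direction $i$. It is generated by all the other faces.

By (4), the map $\mathrm{in}(g)\boxtimes W\to[g]\boxtimes W$ is anodyne for representable $W$, and hence for all $W$ by passing to colimits. Take $W=\partial[d']$ and $W=[d']$. A pushout and the two-out-of-three property show that $\Lambda^i[d]\to[d]$ is anodyne. Here and below, pushouts along monomorphisms of presheaves of sets are homotopy pushouts.

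We now build $NA$ from $X$ by filling horns. A variable has no moves, so it is the only grid with that value. Let $x\notin X$ and $i=\lambda(x)$. Then $x$ has exactly one $i$-move. Call a grid with value $x$ *upper* if its type contains $i$, and *lower* otherwise. By Lemma 3.2, the output face in direction $i$ is a bijection from the upper to the lower grids with value $x$. Thus the grids outside $X$ are divided into pairs.

Give a pair the *weight* $(\rho(x),|S|)$, where $S$ is the type of its upper grid $\tau$, and order weights lexicographically. We claim that every face of $\tau$, other than its partner, lies in $X$ or in a pair of smaller weight. There are three cases.

1. An output face in a direction $j\neq i$ has value $x$ and type $S\setminus\{j\}$. It is an upper grid of smaller weight.
2. An input face in a direction $j$ in which $x$ is not degenerate has a value of smaller rank, by Lemma 2.4(b). This covers $j=i$.
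3. An input face in a direction $j$ in which $x$ is degenerate has a value of rank $\rho(x)$ and leading direction $i$, by Lemma 2.4(a). Its type $S\setminus\{j\}$ contains $i$, so it is an upper grid of smaller weight.

By induction on $w$, the set $X$ together with the pairs of weight at most $w$ is a subpresheaf. It is obtained from the preceding one by a pushout of horn inclusions, one for each pair of weight $w$. These subpresheaves exhaust $NA$, so $X\to NA$ is anodyne. The last assertion follows from Lemma 1.1(ii). ∎

**Remark 3.4.** In the one-colored case, the Grothendieck construction recalled in [2, Section 4] turns $F_1\otimes\cdots\otimes F_n$ into an operadic category. A grid whose value is an operation $x$ is then a morphism from $x$ to a tensor product of generators. Its entries are the fibers of that morphism.

## 4. The comparison theorem

We first remove the restriction on constants, in the presence of the factor $U$.

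**Lemma 4.1.** *For arbitrary free set operads $F_1,\dots,F_n$, the product $F_1\otimes^L\cdots\otimes^LF_n\otimes^LU$ is discrete, and so are its free algebras on sets.*

*Proof.* Let $F_i^\circ\subset F_i$ be generated by the generators of positive arity. Then $F_i$ is obtained from $F_i^\circ$ by homotopy pushouts along the map from the trivial operad to $U$. By (F1) and (F2), $F_i^\circ\otimes^LU\to F_i\otimes^LU$ is an equivalence. So we may replace each $F_i$ by $F_i^\circ$. Now $U$ is the only factor with constants, and Proposition 3.3 applies. ∎

*Proof of Theorem A.* Part (i) follows from Proposition 3.3 and Lemma 1.1(i).

For (ii), Lemma 1.1(i) allows us to assume that each $P_i$ is either $F_i$ or $F_i\otimes U$ with $F_i$ free, and that the second form occurs. Lemma 4.1 for $n=1$ gives $F_i\otimes U\simeq F_i\otimes^LU$. By (F2), the derived product of the $P_i$ is therefore $F_1\otimes^L\cdots\otimes^LF_n\otimes^LU$. It is discrete by Lemma 4.1.

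For (iii), suppose that $P_1$ and $P_2$ have constants of every color, and let $T$ be the strict product. Work in one simplicial degree. In each color of $T$, the law (1) identifies all constants of $P_1$ with all constants of $P_2$. Call the resulting element $0$. It is preserved by the operations of every direction other than $1$ because it comes from $P_1$, and by those of direction $1$ because it comes from $P_2$.

Tensoring with $U$ adds a constant that must equal $0$, subject to relations that already hold. Hence $T\cong T\otimes U$. Now apply (ii) to $P_1,\dots,P_n,U$. ∎

**Corollary 4.2.** *The finite tensor products of quasi-free operads without constants form a class closed under $\otimes$. On this class $\otimes$ computes $\otimes^L$, and hence preserves weak equivalences. The same holds for nonempty finite tensor products of unitary quasi-free operads.*

*Proof.* Up to retracts and in each simplicial degree, the derived product of members of the class is the derived product of all their factors. This is discrete by Proposition 3.3 or Lemma 4.1. ∎

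The next statement says that coherent interchange can be made strict.

**Corollary 4.3.** *In cases (i) and (ii) of Theorem A, the strict $(P_1\otimes\cdots\otimes P_n)$-algebras in simplicial sets, localized at the colorwise weak equivalences, form the $\infty$-category $\mathrm{Alg}_{P_1}(\cdots\mathrm{Alg}_{P_n}(\mathcal S)\cdots)$.*

*Proof.* Up to retracts and in each simplicial degree, the free algebras in (F3) are discrete. Taking one variable of each color shows that the symmetric groups act freely on the operations of the strict product. For a simplicial operad with free actions, strict algebras present the algebras in $\mathcal S$ [20, Theorem 7.11]. Apply Theorem A and (F1). ∎

**Example 4.4.** Theorems about $\otimes^L$ now become theorems about the strict product. Let $P$ and $Q$ be one-colored and unitary quasi-free, with contractible spaces of unary operations.

If they are an $E_k$-operad and an $E_l$-operad, then $P\otimes Q$ is an $E_{k+l}$-operad by [17, Theorem 5.1.2.2], as in [14]. If all spaces of operations of $P$ are $a$-connected and those of $Q$ are $b$-connected, then those of $P\otimes Q$ are $(a+b+2)$-connected, since [21] proves this for $P\otimes^LQ$.

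**Example 4.5.** The correction in Theorem A(iii) is necessary. Let $P$ be freely generated by two constants. Then $P\otimes P=U$. By Lemma 3.1, an algebra over $P\otimes^LP$ is a space with two pairs of points, and a path from each point of the first pair to each point of the second. So the space of constants of $P\otimes^LP$ is a circle.

**Remark 4.6.** Theorem A applies also to cofibrant topological operads. With the colors fixed, such an operad is homotopy equivalent, through operad maps, to the realization of a cofibrant simplicial one. The strict product commutes with realization and preserves homotopies of operad maps.

**Example 4.7.** It does not suffice to resolve one factor, even if the symmetric groups act freely on the other. Let $Q$ be generated by a unary $t$ and a binary $m$, with the relation $m(x,y)=m(tx,y)$. Let $Q'$ be the topological operad in which this relation is replaced by a path $m_\theta$, $0\leq\theta\leq1$. Each component of $Q'(k)$ is a product of half-lines, one for each occurrence of $m$. So $Q'\to Q$ is a weak equivalence.

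The operad $Q\otimes U$ is discrete. In $Q'\otimes U$ the constant satisfies $t0=0$, so $\theta\mapsto m_\theta(0,-)$ is a loop. This loop is essential, because $Q'\otimes U$ acts on $S^1_+$ by $t=\mathrm{id}$ and $m_\theta(x,y)=e^{2\pi i\theta}y$. Thus tensoring with the cofibrant operad $U$ does not preserve the weak equivalence $Q'\to Q$.

## 5. Koszul duals of tensor products

This section is devoted to Theorem B. All operads are now one-colored.

For an operad $P$, let $\mathbf P$ be the simplicial category whose objects are nonempty finite sets, and whose morphisms are surjections equipped with an operation of $P$ for each fiber. Right modules over the positive-arity part of $P$ are presheaves on $\mathbf P$, and the two-sided bar constructions compute homotopy coends over $\mathbf P$. These are homotopy invariant and commute with realization in the simplicial degree of $P$.

If $T$ is the strict product of the $P_i$, the interchange law gives a functor
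$$\pi:\mathbf P_1\times\cdots\times\mathbf P_n\longrightarrow\mathbf T,\qquad(K_1,\dots,K_n)\mapsto K_1\times\cdots\times K_n .$$

### 5.1. Operads without constants

For free factors, the cube in the following proof is the resolution of [6].

*Proof of Theorem B(i).* Replace each $P_i$ by a resolution that is degreewise free on generators of arity at least $2$. By Theorem A(i), we may take for $T$ the strict product.

Let $\Sigma$ be the groupoid of nonempty finite sets. Then $BP$ is the derived left Kan extension of $I$ along the pointed functor $\mathbf P_+\to\Sigma_+$ that sends nonbijective morphisms to the base point. These functors intertwine $\pi$ with the product functor $\Sigma^n\to\Sigma$. Kan extension along the latter is $\square$, and it needs no deriving because that functor is faithful. It therefore suffices to show that the natural map
$$L\pi_!(I\wedge\cdots\wedge I)\longrightarrow I\tag{5}$$
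is an equivalence, where the smash product is external. This can be checked in each simplicial degree, so let all $P_i$ be free set operads.

Over a free operad, $I$ is the cofiber of the monomorphism
$$\bigvee_g\mathbf P(-,\text{inputs of }g)_+\longrightarrow\mathbf P(-,1)_+,$$
where $g$ runs over the generators. Kan extension takes representables to representables. So the source of (5) is the total cofiber of a cube indexed by the subsets $S\subset\{1,\dots,n\}$. At a finite set $K$, its vertex $S$ is the pointed set of grids of type $S$ with value in $T(K)$. Here we regard $T(K)$ as the multilinear part of the free algebra on $K$.

This cube splits as a wedge over the values $x$. If $x$ is not the identity, all arrows of its summand in direction $\lambda(x)$ are bijections by Lemma 3.2, so its total cofiber is contractible. The identity contributes $S^0$ in arity $1$. Hence (5) is an equivalence. ∎

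**Corollary 5.1.** *Let $P$ and $Q$ be set operads whose linearizations over a field of characteristic zero are binary quadratic Koszul operads, with Koszul dual cooperads $P^{\text{¡}}$ and $Q^{\text{¡}}$. The minimal model of the chain operad of $P\otimes^LQ$ is generated by the modules*
$$\mathrm{Ind}_{\Sigma_a\times\Sigma_b}^{\Sigma_{ab}}\big(P^{\text{¡}}(a)\otimes Q^{\text{¡}}(b)\big),\qquad ab\geq2,$$
*placed in degree $a+b-3$.*

*Proof.* The reduced homology of $BP$ is the homology of the algebraic bar construction [8]. For a Koszul operad it is $P^{\text{¡}}(a)$ in degree $a-1$, see [15]. The generators of a minimal model are the desuspension of the bar homology in arities at least $2$. Apply Theorem B(i) and the Künneth formula. ∎

For two associative products this gives one free orbit of generators for each pair $(a,b)\neq(1,1)$, in degree $a+b-3$. The generators of Markl's minimal model for bialgebras [18] follow the same pattern.

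### 5.2. Unitary operads

Let $P$ be a unitary set operad and $K$ a nonempty finite set. Define a category $E_P(K)$ whose objects are the pairs $(J,x)$, where $J$ is a quotient set of $K$ and $x\in P(J)$. A morphism $(J,x)\to(J',x')$ is a morphism $f:J\to J'$ of $\mathbf P$, compatible with the projections from $K$, such that $x=x'\circ f$.

The identity operation is a terminal object of $E_P(K)$. Let $D_P(K)$ be the full subcategory of pairs with $|J|\geq2$. It is a *sieve*: it contains the source of every morphism whose target it contains.

For the strict product $T$ of unitary set operads $P_i$, there is a functor
$$\Psi:E_{P_1}(K)\times\cdots\times E_{P_n}(K)\longrightarrow E_T(K).$$
It applies $\pi$ and restricts to the image of $K$ in $J_1\times\cdots\times J_n$, inserting the constant at the other inputs. It is natural in the $P_i$ and in surjections of $K$. The preimage $\Psi^{-1}D_T(K)$ consists of the tuples having at least one coordinate in $D_{P_i}(K)$.

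**Lemma 5.2.** *If the $P_i$ are free unitary operads, then $T(1)=\prod_iP_i(1)$, and the functor $\Psi^{-1}D_T(K)\to D_T(K)$ induces a weak equivalence of nerves.*

*Proof.* Write $P_i=F_i\otimes U$, where $F_i$ is free without constants. Then $T=F_1\otimes\cdots\otimes F_n\otimes U$, so Proposition 2.2 applies.

Let $x\in T(J)$ and $a\in J$. Follow a term for $x$ from its root to the variable $a$. Record a letter $(g,s)$ whenever the path enters the $s$th input of a generator $g$ of $F_i$. The resulting word $w_i(x,a)$ is unchanged by (1), so it depends only on $x$ and $a$.

A unary operation is a composite of generators with the constant in all inputs but one, and those of different directions commute. It is therefore determined by its $n$ words, which can be arbitrary. This gives the formula for $T(1)$.

Next, let $J\neq\emptyset$ and let $g$ be a generator of $F_i$. We claim:

$(*)$ *The operation $x$ has a move with generator $g$ if and only if every word $w_i(x,a)$ begins with a letter of the form $(g,s)$.*

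Necessity is clear. For sufficiency, use induction on a term $h(x_1,\dots,x_m)$ for $x$. If $h$ has direction $i$, then $h=g$. Otherwise each $x_l$ is the constant or satisfies the hypothesis. So each $x_l$ has a move with generator $g$, and (1) gives one for $x$. This proves $(*)$. The move is unique by Proposition 2.2. Passing to its pieces deletes the first letter of each $w_i(x,a)$ and leaves the other words unchanged.

An *$i$-branching* is a triple $\alpha=(w,g,\varphi)$ consisting of a word $w$ and a generator $g$, both of direction $i$, and a nonconstant map $\varphi$ from $K$ to the inputs of $g$. Let $V_i(\alpha)\subset E_T(K)$ be the full subcategory of those $(J,x)$ for which $w_i(x,[k])$ begins with $w\cdot(g,\varphi(k))$ for all $k\in K$.

Precomposition only extends words, so $V_i(\alpha)$ is a sieve. For fixed $i$ these sieves are disjoint, because $w$ is the longest common prefix of the words $w_i(x,a)$. Let $V_i$ be their union. Then
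$$D_T(K)=V_1\cup\cdots\cup V_n .$$
Indeed, if $|J|\geq2$, a term for $x$ has an outermost symbol with variables in two different arguments, and this symbol supplies a branching.

An $i$-branching $\alpha$ determines an object $z(\alpha)$ of $E_{P_i}(K)$. Its operation is $g$ restricted to the image of $\varphi$, followed by the unary operation $w$. Choose $i$-branchings $\alpha_i$ for $i$ in a nonempty set $S$. Put $z_i=z(\alpha_i)$ for $i\in S$, and let $z_i$ be the terminal object otherwise.

We claim that $\Psi(z_1,\dots,z_n)$ is terminal in $\bigcap_{i\in S}V_i(\alpha_i)$. Given an object $(J,x)$ of this intersection, apply $(*)$ repeatedly, first to remove the common prefixes and then to remove the generators of the $\alpha_i$. This expresses $x$ through an array of operations, whose entries have positive arity exactly on the image of $K$. These entries form a morphism to $\Psi(z_1,\dots,z_n)$. It is unique because generators act injectively.

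The preimage of $V_i(\alpha_i)$ under $\Psi$ is defined by the same condition on the $i$th coordinate alone. By the case $n=1$, the preimage of the intersection therefore has the terminal object $(z_1,\dots,z_n)$. Taking disjoint unions over all branchings, we see that $\Psi$ is a weak equivalence over each $\bigcap_{i\in S}V_i$.

The nerve of a union of sieves is the union of their nerves. The lemma now follows from the gluing lemma for the finite cover $V_1,\dots,V_n$. ∎

*Proof of Theorem B(ii).* Replace each $P_i$ by a degreewise free unitary resolution. By Theorem A(ii), we may take for $T$ the strict product. By Lemma 5.2, $T(1)=\prod_iP_i(1)$ is contractible.

Let $P$ be one of these operads. Write $|E_P(K)|$ and $|D_P(K)|$ for the realizations, over all simplicial degrees, of the nerves of the above categories. These are the homotopy coends of the right modules $P_{\geq1}$ and $P_{\geq2}$ with the functor $J\mapsto\mathrm{Surj}(K,J)$. That is, they compute $B(P_{\geq1},P,\mathrm{Com})(K)$ and $B(P_{\geq2},P,\mathrm{Com})(K)$.

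The quotient of the first module by the second is $P(1)_+\simeq I$. Hence
$$R_P(K)\simeq|E_P(K)|\,/\,|D_P(K)| .$$

The functor $\Psi$ is a weak equivalence, since its source and target have terminal objects. By Lemma 5.2 it is a weak equivalence of pairs. On quotients it induces the required natural equivalence
$$\bigwedge_{i=1}^n|E_{P_i}(K)|\,/\,|D_{P_i}(K)|\ \longrightarrow\ |E_T(K)|\,/\,|D_T(K)| .\qquad∎$$

**Example 5.3.** For the operad of monoids, $R_P(K)$ is a permutohedron modulo its boundary, which is a sphere of dimension $|K|-1$. For $n$ interchanging monoid structures, Theorem B(ii) gives a sphere of dimension $n(|K|-1)$. This agrees with the description of the bar construction of $E_n$ in [9].

For the operad of unital magmas, $D_P(K)$ is equivalent to the set of surjections $K\to\{1,2\}$. Hence for $n$ coherently interchanging $H$-space structures and $|K|\geq2$, the space $R_T(K)$ is a wedge of $(2^{|K|}-3)^n$ spheres of dimension $n$.

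## References

[1] M. A. Batanin, The Eckmann–Hilton argument and higher operads, *Adv. Math.* 217 (2008).

[2] M. Batanin, M. Markl, Operadic categories as a natural environment for Koszul duality, *Compositionality* 5 (2023), no. 3.

[3] M. Batanin, M. Markl, Koszul duality for operadic categories, *Compositionality* 5 (2023), no. 4.

[4] P. Boavida de Brito, M. Weiss, The configuration category of a product, *Proc. Amer. Math. Soc.* 146 (2018).

[5] J. M. Boardman, R. M. Vogt, *Homotopy invariant algebraic structures on topological spaces*, Lecture Notes in Math. 347, Springer, 1973.

[6] M. Bremner, V. Dotsenko, Boardman–Vogt tensor products of absolutely free operads, *Proc. Roy. Soc. Edinburgh Sect. A* 150 (2020).

[7] K. S. Brown, The geometry of rewriting systems: a proof of the Anick–Groves–Squier theorem, in *Algorithms and classification in combinatorial group theory*, Springer, 1992.

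[8] M. Ching, Bar constructions for topological operads and the Goodwillie derivatives of the identity, *Geom. Topol.* 9 (2005).

[9] M. Ching, P. Salvatore, Koszul duality for topological $E_n$-operads, *Proc. Lond. Math. Soc.* 125 (2022).

[10] H. Chu, R. Haugseng, G. Heuts, Two models for the homotopy theory of $\infty$-operads, *J. Topol.* 11 (2018).

[11] D.-C. Cisinski, I. Moerdijk, Dendroidal sets and simplicial operads, *J. Topol.* 6 (2013).

[12] G. Dunn, Tensor product of operads and iterated loop spaces, *J. Pure Appl. Algebra* 50 (1988).

[13] W. Dwyer, K. Hess, The Boardman–Vogt tensor product of operadic bimodules, *Contemp. Math.* 620 (2014).

[14] Z. Fiedorowicz, R. M. Vogt, An additivity theorem for the interchange of $E_n$ structures, *Adv. Math.* 273 (2015).

[15] V. Ginzburg, M. Kapranov, Koszul duality for operads, *Duke Math. J.* 76 (1994).

[16] V. Hinich, I. Moerdijk, On the equivalence of Lurie's $\infty$-operads and dendroidal $\infty$-operads, *J. Topol.* 17 (2024).

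[17] J. Lurie, *Higher Algebra*, 2017.

[18] M. Markl, A resolution (minimal model) of the PROP for bialgebras, *J. Pure Appl. Algebra* 205 (2006).

[19] I. Moerdijk, I. Weiss, Dendroidal sets, *Algebr. Geom. Topol.* 7 (2007).

[20] D. Pavlov, J. Scholbach, Admissibility and rectification of colored symmetric operads, *J. Topol.* 11 (2018).

[21] T. M. Schlank, L. Yanovski, The $\infty$-categorical Eckmann–Hilton argument, *Algebr. Geom. Topol.* 19 (2019).
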